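\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Li}[1]{\operatorname{Li}_{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cs}[1]{\big[\!\big[#1\big]\!\big]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\allowdisplaybreaks

\title{Two-loop mixed QCD-electroweak amplitudes for a Higgs boson and any number of equal-helicity gluons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-loop amplitudes that couple a Higgs boson to gluons through light quarks and a pair of $W$ or $Z$ bosons are known for two and three gluons. We compute them for any number of gluons of equal helicity, at full colour and with exact dependence on the boson masses. Each partial amplitude is a Parke--Taylor factor times a sum over pairs of gluons, and one formula covers all physical regions. Only polylogarithms of weight at most three occur, so the weight drop observed in $gg\to Hg$ holds at every multiplicity. From four gluons on there is also a parity-violating term, which does not cancel within complete quark generations.
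\end{abstract}

\section{Motivations}

Gluon fusion supplies most of the Higgs bosons produced at the LHC, and its rate is now predicted accurately enough for electroweak effects to matter. The largest of them comes from two-loop diagrams in which the gluons attach to a light-quark loop and the Higgs boson to two $W$ or $Z$ bosons. It raises the cross section by about $5\%$ \cite{ABDV,DM}.

These amplitudes have been computed one multiplicity at a time. The $ggH$ amplitude is known at two \cite{ABDV,DM} and three loops \cite{BMT}. The two-loop $ggHg$ amplitudes were obtained in \cite{BPST,BMS} and the $q\bar qHg$ ones in \cite{BPT}, as summarised in \cite{Bonetti}. The gluon channel was integrated into an NLO cross section in \cite{NLO}. More recently, the complete electroweak corrections to $gg\to Hg$ were evaluated numerically \cite{CLS,BMM}. The two-loop results for a Higgs boson and four partons \cite{DIKRS,BBBR} concern the heavy-top effective theory, where all propagators are massless. To our knowledge, no mixed QCD-electroweak amplitude of this class is known with four or more gluons, although the four-gluon one is needed at the next order in QCD.

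Here we remove the restriction on the multiplicity for gluons of equal helicity. The result is Eq.~\eqref{eq:amp}, with the form factors \eqref{eq:even} and \eqref{eq:odd}. It also accounts for an observation of \cite{BPST}: the all-plus $ggHg$ amplitude stops at weight three, whereas the other helicity amplitude reaches weight four.

The calculation needs no reduction to master integrals and rests on several known ideas. Trees of positive-helicity gluons \cite{BG} sum to a self-dual field \cite{Bardeen,RS}, which is conveniently described by a holomorphic frame \cite{Ward}. In such a field the quark propagator follows from the scalar one \cite{BCCL}, a fact used for current correlators in instanton backgrounds in \cite{AG}. Mahlon found the corresponding doubly off-shell quark current and closed it into one-loop amplitudes \cite{Mahlon}. We rederive these tools in the form we need and then carry out both loop integrations.

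\section{Process analysis}
\label{sec:process}

\subsection{Couplings and colour}

We consider $H(Q)\to g^+(p_1)\dots g^+(p_n)$ for $n\ge2$ and generic real momenta, whose energies may have either sign. We define
\begin{equation}
s_{ij}=\la ij\ra[ji],\qquad h_i=2p_i\cdot Q,\qquad \sum_{i\ne j}s_{ij}=\sum_i h_i=2Q^2=2m_h^2 .
\end{equation}
Square kets are left-handed, $\varepsilon_j^\mu=\la\xi|\gamma^\mu|j]/(\sqrt2\la\xi j\ra)$, and $\tr T^cT^d=\delta^{cd}$. The covariant derivative is $D=\partial+\cA$ with $\cA=-ig_sT^cA^c/\sqrt2$.

We compute all diagrams in which both vector bosons end on the same massless quark loop. As in \cite{ABDV,BPST}, four flavours couple to the $W$ and five to the $Z$. For $n\ge4$ there are also reducible diagrams with a separate quark loop on each $Z$. They are products of one-loop amplitudes, carry double colour traces, and are not considered here. We write
\begin{equation}
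\label{eq:amp}
\mathcal M_n=-\frac{\alpha\,g_s^n\,m_W^2}{64\pi^3v\sin^2\theta_W}\sum_{\sigma\in S_n/\mathbb Z_n}
\frac{\tr\left(T^{c_{\sigma_1}}\cdots T^{c_{\sigma_n}}\right)}{\la\sigma_1\sigma_2\ra\cdots\la\sigma_n\sigma_1\ra}
\sum_{V=W,Z}\left[C_V\,\Omega_n(\sigma)+\widetilde C_V\,\widetilde\Omega_n(\sigma)\right],
\end{equation}
where the form factors depend on $m\equiv m_V$. The sum and the difference of the squared left- and right-handed couplings give $C_W=\widetilde C_W=4$ and
\begin{equation}
C_Z=\frac{2}{\cos^4\theta_W}\left(\frac54-\frac73\sin^2\theta_W+\frac{22}{9}\sin^4\theta_W\right),\qquad
\widetilde C_Z=\frac{2}{\cos^4\theta_W}\left(\frac54-\frac73\sin^2\theta_W\right).
\end{equation}
A left-handed quark loop thus contributes $\Omega_n+\widetilde\Omega_n$ and a right-handed one $\Omega_n-\widetilde\Omega_n$. Charge conjugation exchanges the two and reverses the colour ordering, with a sign $(-1)^n$ that the denominator absorbs. So $\Omega_n$ and $\widetilde\Omega_n$ are the even and odd parts of the left-handed loop under this reversal.

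Goldstone bosons do not couple to massless quarks. In Feynman gauge we therefore need only the contracted correlators $\Pi_{L,R}(x,y)=\la T\,J_{L,R}^\mu(x)J_{L,R\,\mu}(y)\ra$. We evaluate them on the classical field that sums the gluon trees, tagging gluon $j$ by a commuting variable $\eta_j$ with $\eta_j^2=0$. With $z=x-y$, $y=0$ and $g^2=4\pi\alpha/\sin^2\theta_W$,
\begin{equation}
\label{eq:master}
\mathcal M_n=-\frac{g^2m_W^2}{4v}\sum_V\int\td^4z\;\mathcal V(z)\left[(C_V+\widetilde C_V)\Pi_L+(C_V-\widetilde C_V)\Pi_R\right]\Big|_{\eta_1\cdots\eta_n}.
\end{equation}
Here $\mathcal V$ is the product of the two boson propagators, integrated over the Higgs vertex. One Feynman parameter $u$, with $\bar u=1-u$, gives
\begin{equation}
\label{eq:V}
\mathcal V(z)=-\frac{i}{8\pi^2}\int_0^1\td u\;e^{-iuQ\cdot z}K_0\big(M\sqrt{-z^2}\big),\qquad M^2=m^2-u\bar u\,m_h^2 .
\end{equation}

\subsection{The gluon field}

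Let $e_j(x)=g_s\eta_jT^{c_j}e^{ip_j\cdot x}$. For two spinors $\lambda,\mu$ define
\begin{equation}
\label{eq:Lambda}
\Lambda_x(\lambda,\mu)=1+\sum_{l\ge1}\sum_{j_1,\dots,j_l}\frac{\la\lambda\mu\ra\,e_{j_1}(x)\cdots e_{j_l}(x)}{\la\lambda j_1\ra\la j_1j_2\ra\cdots\la j_l\mu\ra},\qquad \Phi_x(\lambda)=\Lambda_x(\xi,\lambda),
\end{equation}
where the labels in each term are distinct. The eikonal identity gives $\Lambda_x(\lambda,\mu)\Lambda_x(\mu,\mu')=\Lambda_x(\lambda,\mu')$, hence $\Phi_x^{-1}(\lambda)\Phi_x(\mu)=\Lambda_x(\lambda,\mu)$. The only poles in $\lambda$ are
\begin{equation}
\label{eq:poles}
\Phi_x(\lambda)\simeq\frac{\Phi_x(j)\,e_j(x)}{\la j\lambda\ra},\qquad
\Phi_x^{-1}(\lambda)\simeq-\frac{e_j(x)\,\Phi_x^{-1}(j)}{\la j\lambda\ra}.
\end{equation}
The value $\Phi_x(j)$ at $\lambda=\lambda_j$ always multiplies $\eta_j$ and is then finite.

Since $\la j|\slashed\partial e_j=0$, the poles cancel in $-(\la\lambda|\slashed\partial\,\Phi_x)\Phi_x^{-1}$. This expression is homogeneous of degree one, so it is linear in $\lambda$ and defines a field $\la\lambda|\slashed{\cA}$. Equivalently,
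\begin{equation}
\label{eq:frame}
\la\lambda|\slashed D=\Phi_x(\lambda)\,\la\lambda|\slashed\partial\;\Phi_x^{-1}(\lambda).
\end{equation}
The two components of this operator commute, so $\la\lambda|\gamma^\mu\gamma^\nu|\lambda\ra[D_\mu,D_\nu]=0$ for all $\lambda$. The field is therefore self-dual and solves the Yang--Mills equations. Its linear term is $-\frac{i}{\sqrt2}\sum_j\varepsilon_je_j$, so it is the required sum of trees \cite{Bardeen,RS}.

Two further properties will be needed. By \eqref{eq:poles} and $\tr e_j=0$, $\det\Phi_x$ has no poles and equals one. Also, $\Phi_x(\xi)=1$ implies $\la\xi|\slashed{\cA}=0$. It follows that
\begin{equation}
\label{eq:null}
\tr\cA_\mu=0,\qquad \cA_\mu\cA^\mu=0 .
\end{equation}

\subsection{The quark propagator}

Define $\Gamma(\lambda)=\Phi_x(\lambda)\Phi_y^{-1}(\lambda)$, $\bar e_j=\int_0^1\td t\,e_j(y+tz)$, and
\begin{equation}
r_j=\frac i2\Phi_x(j)\,\bar e_j\,\Phi_y^{-1}(j),\qquad r_j'=\frac i2\Phi_y(j)\,\bar e_j\,\Phi_x^{-1}(j),\qquad \omega_j(\lambda)=\frac{\la\lambda|z|j]}{\la j\lambda\ra}.
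\end{equation}
Because $e_j(x)-e_j(y)=\frac i2\la j|z|j]\,\bar e_j$, the combinations
\begin{equation}
\label{eq:U}
U=\Gamma(\lambda)-\sum_jr_j\,\omega_j(\lambda),\qquad U'=\Gamma^{-1}(\lambda)+\sum_jr'_j\,\omega_j(\lambda)
\end{equation}
have no poles and hence do not depend on $\lambda$. They are exchanged by $x\leftrightarrow y$.

Equation \eqref{eq:frame} gives $\la j|\slashed D_xr_j=0$ and $\la j|\slashed D_yr'_j=0$. There are thus matrix-valued spinors $\tau_j,\tau'_j$ with
\begin{equation}
\label{eq:tau}
\la\lambda|\slashed D_xr_j=\la\lambda j\ra[\tau_j|,\qquad \la\lambda|\slashed D_yr'_j=\la\lambda j\ra[\tau'_j| .
\end{equation}
The operator $\la\lambda|\slashed D_x$ annihilates $\Gamma(\lambda)$, and $\la\lambda|\slashed\partial$ annihilates $\omega_j(\lambda)$. Differentiating \eqref{eq:U} therefore yields
\begin{equation}
\label{eq:DU}
2D^x_\mu U=\sum_j[\tau_j|\gamma_\mu\slashed z|j],\qquad 2D^y_\mu U'=-\sum_j[\tau'_j|\gamma_\mu\slashed z|j].
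\end{equation}

Self-duality means that $\la\lambda|\gamma^\mu\gamma^\nu|\lambda'\ra D_\nu D_\mu=\la\lambda\lambda'\ra D^2$. Applied to $r_j$ with $\lambda=\lambda_j$, this gives $D^2r_j=0$. For general $\lambda$ it then gives $D_\nu[\tau_j|\gamma^\nu=0$. From \eqref{eq:DU} we obtain $D^2U=2\sum_j[\tau_jj]$ and $2z\cdot DU=z^2\sum_j[\tau_jj]$. Together with $U=1$ at $z=0$, these relations show that
\begin{equation}
S_0(x,y)=-\frac{U}{4\pi^2(z^2-i0)}
\end{equation}
satisfies $D^2S_0=-i\delta^4(z)$.

It is the Feynman solution. Setting $\lambda=\xi$ in \eqref{eq:U}, each interacting term Fourier transforms into a product of two adjacent Feynman propagators, with $t$ as their Feynman parameter. The perturbative recursion for $S_0$ has a unique solution that is rational in the momentum, and this is the one found in \cite{Mahlon}. Finally, $\slashed D^2=D^2$ on right-handed spinors, so the left-handed quark propagator is $iP_L\slashed D_xS_0$ \cite{BCCL}. Taking the Dirac trace,
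\begin{equation}
\label{eq:Pi}
\Pi_L=-\frac{X}{4\pi^4},\qquad X=\tr\left[D^x_\mu\Big(\frac{U}{z^2}\Big)\,D^{y\,\mu}\Big(\frac{U'}{z^2}\Big)\right].
\end{equation}

A four-dimensional propagator inside a loop can miss rational terms \cite{Mahlon}. To see that this does not happen here, consider the original diagrams with $\cA$ as an external field. They are infrared finite by power counting. No gluon lies in a loop, the quark numerators suppress the soft regions, and $\slashed\ell\slashed\varepsilon_j(\slashed\ell+\slashed p_j)$ vanishes when $\ell$ is collinear to $p_j$.

Ultraviolet divergences, of the quark loop or of the whole graph, require at most two insertions of $\cA$. With one insertion the colour trace vanishes. With two the divergence is logarithmic. Any dependence on the regulator or on the $\gamma_5$ scheme is then a local term at $z=0$ proportional to $\tr\cA_\mu\cA^\mu$, which vanishes by \eqref{eq:null}. We may therefore insert \eqref{eq:Pi} in \eqref{eq:master}.

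\section{Evaluation of the form factors}

\subsection{The quark loop}

We fix the ordering $1,\dots,n$ and read labels cyclically. The symbol $\doteq$ denotes the coefficient of $g_s^n\eta_1\cdots\eta_n\tr(T^{c_1}\cdots T^{c_n})/(\la12\ra\cdots\la n1\ra)$. To each ordered pair $i\ne j$ we associate
\begin{equation}
P=p_{j+1}+\dots+p_{i-1},\qquad K=P+t_ip_i+t_jp_j,\qquad \bar K=Q-K,\qquad \int_{ij}=\int_0^1\td t_i\int_0^1\td t_j ,
\end{equation}
with $P=0$ for $i=j+1$. Equations \eqref{eq:DU} and \eqref{eq:Pi} give
\begin{equation}
\label{eq:X}
X=\frac{\tr(D^xU\cdot D^yU')}{z^4}+\frac1{z^4}\sum_j\tr\big([\tau_jj]\,U'+U\,[\tau'_jj]\big)-\frac{4\tr(UU')}{z^6}.
\end{equation}

The basic trace follows from \eqref{eq:Lambda}:
\begin{equation}
\label{eq:rr}
\tr(r_ir'_j)=-\frac14\tr\big[\bar e_i\,\Lambda_y(i,j)\,\bar e_j\,\Lambda_x(j,i)\big]\doteq\frac{\la ij\ra^2}{4}\int_{ij}e^{iK\cdot z}.
\end{equation}
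To replace $r_i$ by $[\tau_i|$ in it, use \eqref{eq:tau} with $\lambda=\lambda_j$. By \eqref{eq:frame}, the neighbouring factor $\Phi_x^{-1}(j)$ turns $\la j|\slashed D_x$ into an ordinary derivative of $\Lambda_x(j,i)\bar e_i$. The integrand is thus multiplied by $i\la j|K/\la ji\ra$. In the same way, replacing $r'_j$ by $[\tau'_j|$ multiplies it by $i\la i|\bar K/\la ij\ra$. A Fierz identity then gives the first term of \eqref{eq:X}:
\begin{equation}
\label{eq:tr1}
\tr(D^xU\cdot D^yU')=\frac{z^2}2\sum_{i\ne j}[ji]\tr[\tau_i\tau'_j]\doteq\frac{z^2}8\sum_{i\ne j}\int_{ij}[ij]\la j|K\bar K|i\ra\,e^{iK\cdot z}.
\end{equation}

In $\tr([\tau_ii]U')$ we evaluate $U'$ at $\lambda=\lambda_i$. The term with $\Gamma^{-1}(i)$ is the limit $\lambda\to\lambda_i$ of $\frac i2\tr\la\lambda|\slashed\partial|i]\big(\Lambda_x(\lambda,i)\bar e_i\big)/\la\lambda i\ra$, and the other terms are of the type just computed. Treating $\tr(U[\tau'_jj])$ likewise, we find
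\begin{align}
\label{eq:tr2}
\sum_j\tr\big([\tau_jj]U'+U[\tau'_jj]\big)\doteq{}&-\frac12\sum_ih_i\int_0^1\td t\left(e^{itp_i\cdot z}+e^{i(Q-tp_i)\cdot z}\right)\nonumber\\
&+\frac i4\sum_{i\ne j}\int_{ij}\Big(\la j|K|i]\la i|z|j]-\la i|\bar K|j]\la j|z|i]\Big)e^{iK\cdot z}.
\end{align}

For the last term of \eqref{eq:X}, write $UU'-1=\sum_jUr'_j\,\omega_j(\lambda)-\sum_ir_i\Gamma^{-1}(\lambda)\,\omega_i(\lambda)$. In the first sum evaluate $U$ at $\lambda_j$. In the second use $\Gamma^{-1}(\lambda)=\Gamma^{-1}(i)+\sum_jr'_j[\omega_j(i)-\omega_j(\lambda)]$. The traces containing $\Gamma(j)$ or $\Gamma^{-1}(i)$ vanish because $\tr e_j=0$. What remains is $\tr(r_ir'_j)$ multiplied by
\begin{equation}
[\omega_i(\lambda)-\omega_i(j)][\omega_j(\lambda)-\omega_j(i)]-\omega_i(j)\omega_j(i)
=\frac{\la i|z|i]\la j|z|j]-\la i|z|j]\la j|z|i]}{\la ij\ra\la ji\ra}=-\frac{z^2s_{ij}}{\la ij\ra^2},
\end{equation}
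where we used the Schouten identity. Hence
\begin{equation}
\label{eq:tr3}
\tr(UU')\doteq-\frac{z^2}4\sum_{i\ne j}s_{ij}\int_{ij}e^{iK\cdot z}.
\end{equation}
The reference spinor has dropped out. The $1/z^4$ singularities of \eqref{eq:X} cancel, since $\sum_{i\neq j}s_{ij}=\sum_ih_i$, so $X$ is integrable at the origin.

\subsection{The vector-boson loop}

Combining the exponentials of $X$ and $\mathcal V$, we set
\begin{equation}
k=K-uQ,\qquad w=\frac{k^2}{M^2},\qquad Y=M^2-k^2=m^2-\bar uK^2-u\bar K^2 .
\end{equation}
We first take $m$ large and rotate to Euclidean $z$, with $\rho^2=-z^2$. The angular average of $e^{ik\cdot z}$ is $\sum_l(k^2\rho^2/4)^l/[l!(l+1)!]$, and $\int_0^\infty\rho^{2l+1}K_0(M\rho)\,\td\rho=4^l(l!)^2/M^{2l+2}$. Therefore
\begin{equation}
\label{eq:radial}
\int\td^4z_E\,K_0(M\rho)\left\{\frac{e^{ik\cdot z}}{z^2},\ \frac{e^{ik\cdot z}-1}{z^4},\ \frac{iz_\mu e^{ik\cdot z}}{z^4}\right\}
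=\pi^2\left\{-\frac{2f_1}{M^2},\ \frac{f_2}2,\ \frac{k_\mu f_2'}{M^2}\right\}.
\end{equation}
With $\Li1(w)=-\log(1-w)$, the functions of $w$ that appear are
\begin{equation}
f_1=\frac{\Li1(w)}{w},\qquad q=1+\Li1(w)-f_1,\qquad f_2=\Li2(w)-q=\sum_{l\ge1}\frac{w^l}{l^2(l+1)} .
\end{equation}
The subtraction in \eqref{eq:radial} changes nothing, because the coefficients of $1/z^4$ sum to zero. Collecting terms gives $\int\td^4z\,\mathcal V\,\Pi_L\doteq(\Omega_n+\widetilde\Omega_n)/(128\pi^4)$, which is the normalisation of \eqref{eq:amp}, with
\begin{align}
\label{eq:three}
\Omega_n+\widetilde\Omega_n&=\int_0^1\td u\left\{\sum_{i\ne j}\int_{ij}I_{ij}-\sum_ih_i\int_0^1\td t\left(f_2\big|_{K=tp_i}+f_2\big|_{K=Q-tp_i}\right)\right\},\\
I_{ij}&=2s_{ij}f_2-[ij]\la j|K\bar K|i\ra\frac{f_1}{M^2}+\Big(\la j|K|i]\la i|k|j]-\la i|\bar K|j]\la j|k|i]\Big)\frac{f_2'}{M^2}.\nonumber
\end{align}
For $\operatorname{Im}m^2<0$, both $Y$ and $M^2$ lie in the lower half-plane, so $1-w=Y/M^2$ never meets a branch cut. Both sides of \eqref{eq:three} are analytic in $m^2$ there, and the formula extends to the whole half-plane. From now on all functions are taken on their principal branches, with $m^2\to m^2-i0$ for a real mass.

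\subsection{Integration over the gluon parameters}

For each pair let
\begin{equation}
a=2p_i\cdot k,\qquad b=2p_j\cdot k,\qquad A=\la i|k|j],\qquad B=\la j|k|i],\qquad \kappa=-\frac{AB}{s_{ij}} .
\end{equation}
The quantities $A$, $B$ and $\kappa$ do not depend on $t_i,t_j$, and $\kappa$ is a real quadratic polynomial in $u$. We also introduce $\hat u=u-\frac12$ and
\begin{equation}
\chi_{ij}=\la i|Q|j]\la j|P|i]-\la j|Q|i]\la i|P|j],\qquad
\nu=\bar u\la i|Q|j]B-u\la j|Q|i]A=\frac{\chi_{ij}}2-\hat u\,s_{ij}\,\partial_u\kappa .
\end{equation}
For any two vectors, $[ij]\la j|V_1V_2|i\ra=\la j|V_1|j]\la i|V_2|i]-\la j|V_1|i]\la i|V_2|j]$. It follows that $k^2-\kappa=ab/s_{ij}$ and
\begin{align}
[ij]\la j|K\bar K|i\ra&=\bar uh_ib-uh_ja+s_{ij}(u\bar u\,m_h^2-k^2)-\nu,\nonumber\\
\la j|K|i]A-\la i|\bar K|j]B&=-2s_{ij}\kappa-\nu .
\end{align}
Using $\partial_{t_i}k^2=a$, $\partial_{t_j}k^2=b$ and $wq'=f_1-1$, the integrand becomes
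\begin{align}
\label{eq:I}
I_{ij}&=(uh_j\partial_{t_i}-\bar uh_i\partial_{t_j})\Li2(w)+s_{ij}\frac{\partial E}{\partial k^2},\\
E&=(2M^2-u\bar u\,m_h^2)\Li2(w)+\Big(\frac{\nu}{s_{ij}}-\kappa\Big)q+(k^2-\kappa)\big(2\Li2(w)-3q-2\big).\nonumber
\end{align}

We denote the alternating sum over the corners of the integration square by
\begin{equation}
\cs{F}=\sum_{t_i,t_j\in\{0,1\}}(-1)^{t_i+t_j}F .
\end{equation}
At a corner, $K$ is a sum of consecutive gluon momenta. Since $\partial_{t_i}\partial_{t_j}F(k^2)=s_{ij}\,\partial_{k^2}[(k^2-\kappa)F']$, we have
\begin{equation}
\label{eq:corner}
\int_{ij}s_{ij}\frac{\partial E}{\partial k^2}=\Big[\!\!\Big[\int_\kappa^{k^2}\td\zeta\,\frac{E(\zeta)-E(\kappa)}{\zeta-\kappa}\Big]\!\!\Big].
\end{equation}
With $\Li2(w)$ in place of $E$ the right-hand side is $\cs{\cT}$, and with $q$ it is $\cs{\cB}/\kappa$, where
\begin{equation}
\label{eq:TDB}
\begin{gathered}
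\cT=\int_\kappa^{k^2}\td\zeta\,\frac{\Li2(\zeta/M^2)-\Li2(\kappa/M^2)}{\zeta-\kappa},\qquad
\cD=\Li2\Big(\frac{k^2-\kappa}{M^2-\kappa}\Big),\\
\cB=M^2\Li2(w)-(M^2-\kappa)\,\cD .
\end{gathered}
\end{equation}
The function $\cB$ vanishes at $\kappa=0$. For $n=2$ one has $\kappa=\nu=0$ identically. Then $\cT=\Li3(w)$ and $\cD=\Li2(w)$, and all terms below that contain $\cB$ or $\Li2(w)-\cD$ are absent.

The other terms telescope. Fix $i$ and $t_i$. As $j$ runs from $i-1$ down to $i+1$, the segments $0\le t_j\le1$ join into a single path from $K=t_ip_i$ to $K=Q-(1-t_i)p_i$. At its two ends $a=-uh_i$ and $a=\bar uh_i$. The analogous statement holds for fixed $j$ and $t_j$. Let $F(K,u)$ be invariant under the mirror map $(K,u)\to(\bar K,\bar u)$, and put $\Delta_iF=F|_{K=0}-F|_{K=p_i}$. Under $\int_0^1\td u$ we then have
\begin{equation}
\label{eq:tele}
\begin{gathered}
\sum_{i\ne j}\cs{F}=2\sum_i\Delta_iF,\qquad
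\hat u\sum_{i\ne j}\cs{F\,\partial_u\log(ab)}=\frac{4\hat u}{u}\sum_i\Delta_iF,\\
\sum_{i\ne j}\int_{ij}(uh_j\partial_{t_i}-\bar uh_i\partial_{t_j})F=2(1-2u)\sum_ih_i\int_0^1\td t\,F\big|_{K=tp_i}.
\end{gathered}
\end{equation}

We apply these rules to the first term of \eqref{eq:I} and to the last term of $E$, noting that $k^2=u^2m_h^2-uth_i$ at $K=tp_i$. Together with the single sum in \eqref{eq:three}, they give
\begin{align}
\label{eq:R}
R&=2\int_0^1\td u\sum_ih_i\int_0^1\td t\,\big[(1-3u)q-2u\big]_{K=tp_i}\nonumber\\
&=-8m_h^2-2\int_0^1\td u\,\frac{1-3u}{u}\sum_i\Delta_i\big[Y\Li1(w)+M^2\Li2(w)\big].
\end{align}
In the second line we used that $2w-(1-w)\Li1(w)-\Li2(w)$ is a primitive of $q$. We have arrived at
\begin{equation}
\label{eq:one}
\Omega_n+\widetilde\Omega_n=R+\int_0^1\td u\sum_{i\ne j}\left\{(2M^2-u\bar u\,m_h^2)\cs{\cT}+\Big(\frac{\chi_{ij}}{2s_{ij}\kappa}-\hat u\,\partial_u\log\kappa-1\Big)\cs{\cB}\right\}.
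\end{equation}
Reversing the colour ordering exchanges $i$ and $j$ at fixed $P$. Only $\chi_{ij}$ changes sign, so the term containing it is $\widetilde\Omega_n$.

\subsection{The helicity amplitude}

Two integrations by parts simplify the even part. Write $2M^2-u\bar u\,m_h^2=m^2-\frac12m_h^2+\partial_u(\hat uM^2)$. Differentiating \eqref{eq:TDB} and using $\cs{\partial_u\log(ab)}=0$, we obtain
\begin{align}
\label{eq:dT}
\partial_u\cs{\cT}&=\cs{\Li2(w)\,\partial_u\log(ab/\kappa)+\cD\,\partial_u\log(\kappa/M^2)},\\
\label{eq:dD}
(M^2-\kappa)\,\partial_u\cs{\cD}&=\cs{\Li1(w)\big(Y\partial_u\log(ab)-\partial_uY\big)} .
\end{align}
The zeros of $a$ and $b$ cause no singularity, since $k^2$ is constant along an edge on which one of them vanishes.

Integrate $\partial_u(\hat uM^2)\cs{\cT}$ by parts with \eqref{eq:dT} and add the even $\cB$ terms of \eqref{eq:one}. The terms with $\partial_u\log\kappa$ cancel and leave the integrand
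\begin{equation}
\cs{\partial_u[\hat u(M^2-\kappa)]\,\cD-M^2\big(1+\hat u\,\partial_u\log(ab)\big)\Li2(w)} .
\end{equation}
Next integrate the $\cD$ term by parts with \eqref{eq:dD}. In both steps the mirror map shows that $u=0$ and $u=1$ give equal boundary terms after summing over pairs. All the remaining integrands telescope by \eqref{eq:tele}. When $R$ is added the dilogarithms cancel, and what is left is
\begin{equation}
-8m_h^2+2\int_0^1\td u\sum_i\Delta_i\big[\Li1(w)\,\partial_u(\hat uY)\big].
\end{equation}
This is elementary. We have $\Li1(w)=\log M^2-\log Y$, with $Y=m^2-um_h^2$ at $K=0$ and $Y=m^2-u(m_h^2-h_i)$ at $K=p_i$. Define
\begin{equation}
\varphi(s)=(m^2-s)\log\Big(1-\frac{s}{m^2}\Big),\qquad \beta=\sqrt{1-\frac{4m^2}{m_h^2}} ,
\end{equation}
so that $\int_0^1\td u\log(M^2/m^2)=\beta\log\frac{\beta+1}{\beta-1}-2$. The form factors for every $n\ge2$ are then
\begin{equation}
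\label{eq:even}
\boxed{\begin{aligned}
\Omega_n={}&\Big(m^2-\frac{m_h^2}2\Big)\sum_{i\ne j}\int_0^1\td u\,\cs{\cT}+\sum_{i\ne j}\cs{m^2\,\cT+(m^2-\kappa)\,\cD}_{u=0}\\
&+\sum_i\big[\varphi(m_h^2-h_i)-\varphi(m_h^2)\big]-2m_h^2\,\beta\log\frac{\beta+1}{\beta-1}-4m_h^2 ,
\end{aligned}}
\end{equation}
\begin{equation}
\label{eq:odd}
\boxed{\ \widetilde\Omega_n=\sum_{i\ne j}\frac{\chi_{ij}}{2s_{ij}}\int_0^1\frac{\td u}{\kappa}\,\cs{\cB}\ }
\end{equation}
For $\operatorname{Im}m^2<0$ the integrands are nonsingular and no argument crosses a cut. The formulae therefore apply as they stand to production and decay. Parity conjugation flips the signs of both $\chi_{ij}$ and $\widetilde C_V$. Up to a conventional phase, the all-minus amplitude is thus \eqref{eq:amp} with square brackets in the denominator.

\subsection{Polylogarithms and their weight}

We use Goncharov polylogarithms, $G(l_1,\dots,l_r;x)=\int_0^x\td x'\,G(l_2,\dots,l_r;x')/(x'-l_1)$. Shifting the integration variable in \eqref{eq:TDB} gives
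\begin{equation}
\cT=-G(0,-\kappa,M^2-\kappa;k^2-\kappa)-\log\Big(1-\frac{\kappa}{M^2}\Big)G(0,-\kappa;k^2-\kappa),
\end{equation}
which has weight three. It remains to treat the integrals over $u$. The zeros of $\kappa$ are $u_+=\la i|P|j]/\la i|Q|j]$ and $u_-=\la j|P|i]/\la j|Q|i]$, and
\begin{equation}
\label{eq:pf}
\frac{\chi_{ij}}{s_{ij}\kappa}=\frac1{u-u_+}-\frac1{u-u_-}.
\end{equation}
One more integration by parts, with $1=\partial_u\hat u$ and Eqs.~\eqref{eq:dT} and \eqref{eq:tele}, gives
\begin{align}
\label{eq:intT}
\sum_{i\ne j}\int_0^1\td u\,\cs{\cT}={}&\sum_{i\ne j}\cs{\cT}_{u=0}+\int_0^1\td u\,\bigg\{\frac2u\sum_i\Delta_i\Li2(w)+\frac{m_h^2-4m^2}{2M^2}\sum_{i\ne j}\cs{\cD}\nonumber\\
&+\sum_{i\ne j}\sum_\pm\frac{u_\pm-\frac12}{u-u_\pm}\cs{\Li2(w)-\cD}\bigg\}.
\end{align}

After partial fractions, each integrand in \eqref{eq:odd} and \eqref{eq:intT} is a dilogarithm $\Li2(y(u))$ times a simple pole or a constant. Both $y$ and $1-y$ are rational in $u$:
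\begin{equation}
(y,1-y)=\Big(\frac{k^2}{M^2},\frac{Y}{M^2}\Big)\qquad\text{or}\qquad\Big(\frac{ab}{s_{ij}(M^2-\kappa)},\frac{Y}{M^2-\kappa}\Big).
\end{equation}
Write $\td\log y=\sum_lN_l\,\td u/(u-l)$ and $\td\log(1-y)=\sum_{l'}N'_{l'}\,\td u/(u-l')$, and let $y_0=y(0)$. Integrating $\td\Li2(y)=-\log(1-y)\,\td\log y$ gives
\begin{equation}
\label{eq:GPL}
\int_0^1\frac{\td u\,\Li2(y)}{u-c}=\Li2(y_0)\,G(c;1)-\log(1-y_0)\sum_lN_l\,G(c,l;1)-\sum_{l,l'}N_lN'_{l'}\,G(c,l,l';1).
\end{equation}
The terms with a constant coefficient have weight at most two, by an integration by parts. Letters that fall on the integration path are removable singularities of the full integrand. They are handled by one common deformation of the path, with shuffle regularisation at its ends.

Hence, \emph{for every $n$, the form factors $\Omega_n$ and $\widetilde\Omega_n$ are combinations of Goncharov polylogarithms of weight at most three with algebraic coefficients.} The letters in $u$ are $0$, $u_\pm$, and the zeros of the linear functions $a,b,Y$ and of the quadratics $M^2$, $k^2$, $M^2-\kappa$, all taken at the corners. The square roots never need to be rationalised.

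\subsection{Special cases and limits}

\paragraph{Two gluons.} With $x=m^2/m_h^2$, Eq.~\eqref{eq:even} reduces to
\begin{align}
\frac{\Omega_2}{m_h^2}&=\Big(x-\frac12\Big)J+2x\Li3\Big(\frac1x\Big)+2x\Li2\Big(\frac1x\Big)+2(1-x)\log\Big(1-\frac1x\Big)-2\beta\log\frac{\beta+1}{\beta-1}-4,\nonumber\\
J&=4\int_0^1\td u\left[\Li3\Big(\frac{u^2}{x-u\bar u}\Big)-\Li3\Big(\frac{-u\bar u}{x-u\bar u}\Big)\right].
\end{align}
This should be the function $A_1[x]$ in Eq.~(6) of \cite{ABDV}. The terms of weight below three agree identically. In the notation of that paper, with argument $-1/x$, agreement at weight three requires
\begin{align}
J={}&-4H(0,0,-1)-4H(0,-r,-r)+6H(-r,-r,-1)\nonumber\\
&+2\beta\big[2H(-r,0,-1)+2H(-r,-r,-r)-3H(-4,-r,-1)\big].
\end{align}
We compared the first three orders at large $x$. Both sides give $\frac2x+\frac5{12x^2}+\frac{19}{180x^3}$.

\paragraph{Heavy vector bosons.} The expansion of \eqref{eq:even} through $1/m^2$ needs only three sums. The first two are $\sum\cs{k^2}=2m_h^2$ and $\sum\cs{k^4}=4m_h^4(u^3+\bar u^3)-(u^2+\bar u^2)\sum_ih_i^2$. The third is $\sum s_{ij}\kappa$, a quadratic symmetric under $u\to\bar u$ with leading coefficient $\sum_ih_i^2-2m_h^4$. The terms of order $m^0$ cancel, as does the dependence on $\sum_ih_i^2$, and
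\begin{equation}
\Omega_n=-\frac{m_h^4}{2m^2}+O(m^{-4})\qquad\text{for all }n .
\end{equation}
The odd part starts later: its $1/m^2$ term is proportional to $\sum_{i\ne j}\chi_{ij}$, which vanishes by antisymmetry. So \eqref{eq:amp} tends to the amplitude of the operator $H\,G^c_{\mu\nu}G^{c\,\mu\nu}$ \cite{DGK}. Its ratio to the heavy-top amplitude is $3\alpha(C_W+C_Z\cos^2\theta_W)/(16\pi\sin^2\theta_W)$, which is the known Wilson coefficient \cite{ABP}.

\paragraph{Collinear limits.} Let two adjacent momenta become collinear, with sum $p$. Pairs containing exactly one of them have equal $\kappa$, and their corner sums merge into those for $p$. The two pairs containing both contribute only through the $\cD$ term at $u=0$ with $P=Q-p$. There $\kappa\to-\infty$ and $\cs{(m^2-\kappa)\cD}\to\cs{\varphi(K^2)}$. This converts the two corresponding terms of the single sum in \eqref{eq:even} into the term for $p$. Thus $\Omega_n\to\Omega_{n-1}$ and $\widetilde\Omega_n\to\widetilde\Omega_{n-1}$, as factorisation requires.

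\paragraph{Three gluons.} The quantity $\chi_{ij}$ is a Levi-Civita contraction of $p_i,p_j,P,Q$, so $\widetilde\Omega_2=\widetilde\Omega_3=0$. For $n=3$ the zeros of $k^2$ are rational. If $l$ is the third gluon, the discriminant of $M^2-\kappa$ is $m_h^4\beta^2-4m^2s_{il}s_{jl}/s_{ij}$. We recover the roots $r$, $r_t$, $r_u$ of \cite{Bonetti} and the third permutation of $r_t$, together with the maximal weight found in \cite{BPST}. We have not compared term by term with the expression of \cite{BPST}. The expansion begins
\begin{equation}
\Omega_3=-\frac{m_h^4}{2m^2}-\frac{23\,m_h^6+6\,s_{12}s_{23}s_{13}}{216\,m^4}+O(m^{-6}).
\end{equation}

\paragraph{Four gluons.} Here $\chi_{13}=\chi_{31}=-\chi_{24}=-\chi_{42}=\la12\ra[23]\la34\ra[41]-[12]\la23\ra[34]\la41\ra$. By \eqref{eq:corner}, $\cs{\cB}/(s_{ij}\kappa)=\int_{ij}q'/M^2$, with $q'=\frac12+\frac w3+\dots$. The average of $k^2$ over $u,t_i,t_j$ is $m_h^2/12-s_{24}/4$ for the pair $(3,1)$ and $m_h^2/12-s_{13}/4$ for the pair $(4,2)$. Therefore
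\begin{equation}
\widetilde\Omega_4=\frac{\chi_{13}\,(s_{13}-s_{24})}{12\,m^4}+O(m^{-6})\ne0 .
\end{equation}
Terms with a single $\gamma_5$ were omitted from the three-gluon amplitudes of \cite{BPST,BMS,Bonetti}, and for equal helicities we confirm that they vanish there. With four gluons they survive even for complete generations, since $\widetilde C_W=4$. Being odd under charge conjugation, they drop out of the colour-summed interference with the top-induced QCD amplitude, as noted for three gluons in \cite{BMS}.

\section{Conclusions}

We have derived the two-loop mixed QCD-electroweak amplitudes with one light-quark loop for a Higgs boson and any number of equal-helicity gluons. They are exact in the masses and in the number of colours. Each form factor is built from $n(n-1)$ copies of the functions in \eqref{eq:TDB} and has weight at most three. The case $n=4$ is a two-loop five-point amplitude with massive propagators, non-planar diagrams included, and it contains a parity-violating term that is absent at lower multiplicity.

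A cross section for Higgs plus two jets also needs the other helicity configurations and the quark channels, which we have not computed. The method does not carry over to them directly, nor to top-quark loops, because it relies on a self-dual field and a massless quark. Amplitudes with one negative-helicity gluon are the natural next step, since they are linear perturbations of the same field. Equations \eqref{eq:even} and \eqref{eq:odd} provide an exact benchmark for such calculations.

\end{document}
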